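# The Closure of Bracelet Matrices under Multiplication

Claude

*Autonomous unpublished manuscript*

**Abstract**

A bistochastic matrix is unistochastic if its entries are the squared moduli of the entries of a unitary matrix. The standard necessary test for this property is a family of polygon inequalities, one for each pair of rows and each pair of columns, and the matrices that pass it are called bracelet matrices. Rajchel-Mieldzioć, Korzekwa, Puchała and Życzkowski conjectured that the product of two bracelet matrices is again a bracelet matrix, and proved it when one factor is a product of elementary bistochastic matrices. This paper proves the conjecture in every dimension. The proof rests on an equivalence: a square stochastic matrix satisfies the row inequalities if and only if its action on any two probability vectors can be reproduced by a unitary matrix. We also obtain a quantitative version for arbitrary stochastic matrices, show that closure fails for the analogous conditions on three or more rows, and derive consequences for products of unistochastic matrices.

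## I. INTRODUCTION

Taking the squared modulus of every entry of a unitary matrix produces a bistochastic matrix. Matrices obtained in this way are called unistochastic. They go back to Horn [1], and they arise in the study of numerical ranges [2], quark mixing [3] and the quantization of Markov chains [4].

The main tool for recognizing them comes from orthogonality. The inner product of two rows of a unitary matrix is a vanishing sum of complex numbers, so the moduli of its terms are the sides of a closed polygon. Au-Yeung and Poon [2] showed that the resulting inequalities characterize the unistochastic matrices of order 3, a set later examined in detail by Nakazato [5]. From order 4 onward the inequalities are only necessary, and the unistochastic set is much more complicated [6].

Rajchel-Mieldzioć *et al.* [7] named the bistochastic matrices satisfying these inequalities *bracelet matrices*, and studied their algebraic structure. On numerical evidence they conjectured that the bracelet matrices of each order form a monoid. They proved closure under multiplication by factorisable matrices, a class whose relation to unistochasticity had been studied by Poon and Tsing [8]. They also proved that the circulant unistochastic matrices of order 3 form a monoid. Block versions of the inequalities have since been developed by Nechita *et al.* [9]. To our knowledge, the two results of [7] have remained the best progress on the conjecture.

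The conjecture cannot be proved by multiplying unitary matrices, because taking squared moduli does not respect products. Nevertheless it is true: *the bracelet matrices of every order are closed under multiplication.* More precisely, we establish the following.

1) A stochastic matrix, square or not, preserves the polygon inequalities for all pairs of probability vectors if and only if its own rows satisfy them.
2) Such a matrix contracts the amount by which a pair violates the inequalities, and we determine the contraction factor exactly.
3) For order at least 4, the corresponding conditions on three or more rows are not closed under multiplication.
4) Every limit of products of unistochastic matrices is a bracelet matrix. The converse fails for every order at least 64.

Section II states the problem, and Section III collects the known results that we use or improve. Section IV proves the conjecture. Section V treats arbitrary stochastic matrices and larger sets of rows, and Section VI applies the results to products of unistochastic matrices.

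## II. PROBLEM STATEMENT

Vectors are row vectors unless stated otherwise, $\mathbf e_k$ is the $k$th standard basis vector, and $(s)_+=\max\{s,0\}$. A nonnegative $m\times n$ matrix $\mathbf B$ is *stochastic* if its rows $\mathbf b_1,\dots,\mathbf b_m$ each sum to one. It maps a probability vector $\mathbf x$ to $\mathbf{xB}$. It is *bistochastic* if $\mathbf B^T$ is also stochastic. For a complex vector or matrix, $|\cdot|^2$ denotes the entrywise squared modulus. The set of unistochastic matrices of order $d$ is

$$\mathcal U_d=\{\,|\mathbf V|^2 \mid \mathbf V\in\mathbb C^{d\times d}\text{ unitary}\,\}.$$

For nonnegative vectors $\mathbf x,\mathbf y$ of equal length, define

$$F(\mathbf x,\mathbf y)=\sum_i\sqrt{x_iy_i},\qquad 
\delta(\mathbf x,\mathbf y)=\max_j\Big(\sqrt{x_jy_j}-\sum_{i\ne j}\sqrt{x_iy_i}\Big)_+ . \tag{1}$$

These two numbers describe the set of inner products compatible with $\mathbf x$ and $\mathbf y$,

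$$\mathcal A(\mathbf x,\mathbf y)=\{\,\langle\mathbf u,\mathbf v\rangle \mid |\mathbf u|^2=\mathbf x,\ |\mathbf v|^2=\mathbf y\,\}.$$

**Lemma 1** *The set $\mathcal A(\mathbf x,\mathbf y)$ is the annulus $\{z\in\mathbb C \mid \delta(\mathbf x,\mathbf y)\le|z|\le F(\mathbf x,\mathbf y)\}$.*

This fact is classical, and a proof is included in Appendix A. In particular, $\mathbf x$ and $\mathbf y$ are the squared moduli of two orthogonal vectors exactly when $\delta(\mathbf x,\mathbf y)=0$.

For a stochastic matrix, put

$$\Delta(\mathbf B)=\max_{k\ne l}\delta(\mathbf b_k,\mathbf b_l),$$

with $\Delta(\mathbf B)=0$ if there is only one row. The set of bracelet matrices of order $d$ is

$$\mathcal L_d=\{\,\mathbf B\text{ bistochastic of order }d \mid \Delta(\mathbf B)=\Delta(\mathbf B^T)=0\,\}.$$

It is a closed set, and it contains $\mathcal U_d$ by Lemma 1. The problem is the following.

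**Conjecture** ([7]) *For every $d$, if $\mathbf A,\mathbf B\in\mathcal L_d$, then $\mathbf{AB}\in\mathcal L_d$.*

## III. REVIEW OF KNOWN RESULTS

### A. Low Orders

Every bistochastic matrix of order at most 2 is unistochastic. For order 3, we have $\mathcal U_3=\mathcal L_3$ [2]. For order 4, a circulant bistochastic matrix is unistochastic if and only if it is a bracelet matrix [7]. We use these facts only to draw consequences in low orders.

### B. Factorisable Matrices

An *elementary* bistochastic matrix has the form $s\mathbf I+(1-s)\boldsymbol\Pi$, where $0\le s\le1$ and $\boldsymbol\Pi$ is the permutation matrix of a transposition. Products of elementary matrices and their limits are called *factorisable*. The main algebraic theorem of [7] says that $\mathbf{AB}$ and $\mathbf{BA}$ lie in $\mathcal L_d$ whenever $\mathbf A$ is factorisable and $\mathbf B\in\mathcal L_d$.

That proof handles one elementary factor at a time, so only two rows are ever mixed. In a general product, each row is a mixture of arbitrarily many rows of the second factor.

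### C. Two Properties of the Fidelity

The quantity $F$ is the classical fidelity, or Bhattacharyya coefficient. We need its standard monotonicity and the commutative case of Alberti's variational formula [10].

**Lemma 2** *For nonnegative vectors, the following hold.*

1) *If $\mathbf M$ is nonnegative and all its rows sum to $c$, then $F(\mathbf{xM},\mathbf{yM})\ge c\,F(\mathbf x,\mathbf y)$.*
2) *With the infimum taken over vectors $\mathbf t$ with positive entries,*
$$F(\mathbf p,\mathbf q)^2=\inf_{\mathbf t}\Big(\sum_ip_it_i\Big)\Big(\sum_iq_i/t_i\Big).$$

Appendix B contains the proofs.

## IV. CLOSURE OF THE BRACELET MATRICES

The first subsection states the main result and deduces the conjecture. The other two subsections give the proof.

### A. Main Result and Implications

**Theorem 1** *Let $\mathbf B$ be an $m\times n$ stochastic matrix. The following are equivalent, where $\mathbf x,\mathbf y$ range over all probability vectors of length $m$:*

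1) $\Delta(\mathbf B)=0$;
2) $\delta(\mathbf x,\mathbf y)=0$ *implies* $\delta(\mathbf{xB},\mathbf{yB})=0$;
3) $\mathcal A(\mathbf x,\mathbf y)\subseteq\mathcal A(\mathbf{xB},\mathbf{yB})$.

*If $m=n$, they are also equivalent to the following:*

4) *for any two unit vectors $\mathbf u,\mathbf v\in\mathbb C^n$, there is a unitary $\mathbf V$ such that*
$$|\mathbf{uV}|^2=|\mathbf u|^2\mathbf B,\qquad|\mathbf{vV}|^2=|\mathbf v|^2\mathbf B.$$

**Corollary 1** *For every $d$, the set $\mathcal L_d$ is a monoid under matrix multiplication.*

*Proof:* The identity belongs to $\mathcal L_d$. Let $\mathbf A,\mathbf B\in\mathcal L_d$. Their product is bistochastic, and its rows are the vectors $\mathbf a_k\mathbf B$. Since $\delta(\mathbf a_k,\mathbf a_l)=0$ for $k\ne l$, statement 2) gives $\Delta(\mathbf{AB})=0$. The same argument applied to $\mathbf B^T\mathbf A^T$ gives $\Delta((\mathbf{AB})^T)=0$. ∎

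We add three remarks.

1) Theorem 1 uses neither the column sums nor the column inequalities. The row inequalities alone are preserved by products of stochastic matrices of any compatible sizes.
2) By Section III-A, $\mathcal U_3$ is a monoid, and so is the set of circulant unistochastic matrices of order 4. In [7], the monoid property was obtained for circulant matrices of order 3.
3) The unitary matrix in statement 4) depends on $\mathbf u$ and $\mathbf v$. The statement is not obvious even for $\mathbf B=|\mathbf V_0|^2$, because interference terms generally rule out the choice $\mathbf V=\mathbf V_0$.

### B. First Part of the Proof of Theorem 1: An Inequality for One Column

We separate one column, with entries $\beta_k$, from the rest of the matrix. A general row sum $c$ is allowed because it will be needed in Section V.

**Lemma 3** *Let $c>0$ and $\beta_1,\dots,\beta_m\ge0$. Let $\mathbf R$ be a nonnegative matrix whose $k$th row $\mathbf r_k$ sums to $c-\beta_k$, and suppose that*

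$$F(\mathbf r_k,\mathbf r_l)\ge\sqrt{\beta_k\beta_l}\qquad\text{for all }k\ne l. \tag{2}$$

*For nonnegative $\mathbf x,\mathbf y\in\mathbb R^m$, put $P=\sum_kx_k\beta_k$ and $Q=\sum_ky_k\beta_k$. Then*

$$\sqrt{PQ}-F(\mathbf{xR},\mathbf{yR})\le\big(2\max_k\beta_k-c\big)_+\,\delta(\mathbf x,\mathbf y). \tag{3}$$

*Proof:* Relabel so that $\beta_1=\max_k\beta_k$, and write

$$\rho_k=c-\beta_k,\qquad a=\sqrt{x_1y_1},\qquad h=\sum_{k\ge2}\sqrt{x_ky_k}.$$

Then $a+h=F(\mathbf x,\mathbf y)$ and $(a-h)_+\le\delta(\mathbf x,\mathbf y)$.

For $k\ge2$, hypothesis (2) and the Cauchy–Schwarz inequality give

$$\beta_1\beta_k\le F(\mathbf r_1,\mathbf r_k)^2\le(c-\beta_1)(c-\beta_k).$$

Expanding the right side yields $\beta_1+\beta_k\le c$. Hence

$$\rho_k\ge\beta_1\ge\beta_k\qquad(k\ge2). \tag{4}$$

Fix a positive vector $\mathbf t$, and define

$$u_k=\sum_iR_{ki}t_i,\qquad w_k=\sum_iR_{ki}/t_i,\qquad U=\sum_kx_ku_k,\qquad W=\sum_ky_kw_k.$$

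Part 2) of Lemma 2 gives $u_kw_l\ge F(\mathbf r_k,\mathbf r_l)^2$ for all $k,l$. Therefore

$$u_kw_l\ge\beta_k\beta_l\quad(k\ne l),\qquad u_kw_k\ge\rho_k^2. \tag{5}$$

We claim that

$$PQ-UW\le(\beta_1^2-\rho_1^2)_+\,(a^2-h^2)_+ . \tag{6}$$

Suppose first that $u_1w_1\ge\beta_1^2$. By (4) and (5), the inequality $u_kw_l\ge\beta_k\beta_l$ then holds for all $k,l$, including $k=l$. Multiplying by $x_ky_l$ and summing gives $UW\ge PQ$, so (6) holds.

Otherwise $\beta_1>0$ and $u_1w_1=\theta\beta_1^2$ with $0\le\theta<1$. Let $P',Q',U',W'$ denote the sums defining $P,Q,U,W$, restricted to $k\ge2$. The off-diagonal inequalities in (5) give

$$U'w_1\ge\beta_1P',\qquad u_1W'\ge\beta_1Q'. \tag{7}$$

Multiplying the two inequalities in (7) and dividing by $\beta_1^2$, we obtain

$$P'Q'\le\theta\,U'W'. \tag{8}$$

This is the central step: a deficit in the term $u_1w_1$ forces a surplus among the remaining rows. To bound that surplus from below, we use the Cauchy–Schwarz inequality, (5) and (4):

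$$U'W'\ge\Big(\sum_{k\ge2}\sqrt{x_ky_ku_kw_k}\Big)^2\ge\beta_1^2h^2. \tag{9}$$

Now expand

$$\begin{aligned}UW-PQ={}&x_1y_1(u_1w_1-\beta_1^2)+x_1(u_1W'-\beta_1Q')\\&+y_1(U'w_1-\beta_1P')+(U'W'-P'Q').\end{aligned}$$

The first term equals $-(1-\theta)\beta_1^2a^2$. The second and third are nonnegative by (7). The fourth is at least $(1-\theta)\beta_1^2h^2$ by (8) and (9). Thus

$$PQ-UW\le(1-\theta)\beta_1^2\,(a^2-h^2).$$

By (5), we have $0<(1-\theta)\beta_1^2=\beta_1^2-u_1w_1\le\beta_1^2-\rho_1^2$. This proves (6).

The right side of (6) does not depend on $\mathbf t$. Write $G=F(\mathbf{xR},\mathbf{yR})$. By part 2) of Lemma 2, the infimum of $UW$ over $\mathbf t$ is $G^2$. Since $\beta_1^2-\rho_1^2=c(2\beta_1-c)$, it follows that

$$PQ-G^2\le(2\beta_1-c)_+\,\delta(\mathbf x,\mathbf y)\cdot c\,F(\mathbf x,\mathbf y). \tag{10}$$

Finally, append the column with entries $\beta_k$ to $\mathbf R$. Every row of the resulting matrix sums to $c$, so part 1) of Lemma 2 gives

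$$c\,F(\mathbf x,\mathbf y)\le\sqrt{PQ}+G. \tag{11}$$

If $\sqrt{PQ}+G=0$, then (3) is trivial. Otherwise, substitute (11) into (10) and divide by $\sqrt{PQ}+G$. ∎

### C. Second Part of the Proof of Theorem 1: The Equivalences

Assume statement 1), and put $\mathbf p=\mathbf{xB}$ and $\mathbf q=\mathbf{yB}$. Fix a column $j$. Apply Lemma 3 with $c=1$, with $\beta_k=B_{kj}$, and with $\mathbf R$ obtained from $\mathbf B$ by setting column $j$ to zero. Hypothesis (2) holds because $\Delta(\mathbf B)=0$. Since $\beta_k\le1$, we obtain

$$\sqrt{p_jq_j}-\sum_{i\ne j}\sqrt{p_iq_i}\le\delta(\mathbf x,\mathbf y).$$

As $j$ is arbitrary, $\delta(\mathbf p,\mathbf q)\le\delta(\mathbf x,\mathbf y)$. Also $F(\mathbf p,\mathbf q)\ge F(\mathbf x,\mathbf y)$ by Lemma 2. Lemma 1 now gives statement 3).

Statement 3) implies 2), because $\delta$ vanishes exactly when the annulus contains the origin. Statement 2) implies 1) on taking $\mathbf x=\mathbf e_k$ and $\mathbf y=\mathbf e_l$ with $k\ne l$.

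Now let $m=n$, assume 3), and let $\mathbf u,\mathbf v$ be unit vectors. There are vectors $\mathbf u',\mathbf v'$ with

$$|\mathbf u'|^2=|\mathbf u|^2\mathbf B,\qquad|\mathbf v'|^2=|\mathbf v|^2\mathbf B,\qquad\langle\mathbf u',\mathbf v'\rangle=\langle\mathbf u,\mathbf v\rangle.$$

They are unit vectors because $\mathbf B$ is stochastic. The two pairs therefore have the same Gram matrix, and some unitary matrix maps the first pair to the second. This is statement 4).

Conversely, statement 4) applied to $\mathbf e_k$ and $\mathbf e_l$, with $k\ne l$, exhibits $\mathbf b_k$ and $\mathbf b_l$ as the squared moduli of orthogonal vectors. Hence 4) implies 1), and Theorem 1 is proved. ∎

## V. GENERALIZATIONS

We consider two ways of extending Theorem 1. The first drops the assumption $\Delta(\mathbf B)=0$, and the second replaces pairs of rows by larger sets.

### A. Arbitrary Stochastic Matrices

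Let $\mu(\mathbf B)$ denote the largest entry of $\mathbf B$.

**Theorem 2** *For every stochastic matrix $\mathbf B$ and all probability vectors $\mathbf x,\mathbf y$,*

$$\delta(\mathbf{xB},\mathbf{yB})\le\Delta(\mathbf B)+\big(2\mu(\mathbf B)-1-\Delta(\mathbf B)\big)_+\,\delta(\mathbf x,\mathbf y). \tag{12}$$

*Proof:* Write $\Delta=\Delta(\mathbf B)$, $\mathbf p=\mathbf{xB}$ and $\mathbf q=\mathbf{yB}$. Fix $j$ and put $\beta_k=B_{kj}$. Form $\mathbf R$ by replacing every entry in column $j$ of $\mathbf B$ by $\Delta$. Its $k$th row sums to $c-\beta_k$, where $c=1+\Delta$. For $k\ne l$,

$$F(\mathbf r_k,\mathbf r_l)=\Delta+\sum_{i\ne j}\sqrt{B_{ki}B_{li}}\ge\sqrt{\beta_k\beta_l},$$

so Lemma 3 applies. Since $\mathbf x$ and $\mathbf y$ each sum to one,

$$F(\mathbf{xR},\mathbf{yR})=\Delta+\sum_{i\ne j}\sqrt{p_iq_i}.$$

Hence (3) bounds $\sqrt{p_jq_j}-\sum_{i\ne j}\sqrt{p_iq_i}$ by the right side of (12). That side is nonnegative and independent of $j$, which proves (12). ∎

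**Corollary 3** *Let $\mathbf A$ and $\mathbf B$ be stochastic matrices of compatible sizes.*

1) *If $\Delta(\mathbf B)=0$, then the least constant $\kappa$ such that $\delta(\mathbf{xB},\mathbf{yB})\le\kappa\,\delta(\mathbf x,\mathbf y)$ for all probability vectors $\mathbf x,\mathbf y$ is*
$$\kappa=(2\mu(\mathbf B)-1)_+.$$
2) *In general,*
$$1-\Delta(\mathbf{AB})\ge\big(1-\Delta(\mathbf A)\big)\big(1-\Delta(\mathbf B)\big).$$

*Proof:* The constant in 1) is admissible by (12). To see that it is attained, take $\mathbf x=\mathbf y=\mathbf e_k$, where row $k$ contains the largest entry of $\mathbf B$. Then $\delta(\mathbf x,\mathbf y)=1$ and $\delta(\mathbf b_k,\mathbf b_k)=(2\mu(\mathbf B)-1)_+$.

For 2), apply (12) to two distinct rows of $\mathbf A$. Since $\mu(\mathbf B)\le1$ and $\Delta(\mathbf B)\le1$, this gives $\Delta(\mathbf{AB})\le\Delta(\mathbf B)+(1-\Delta(\mathbf B))\Delta(\mathbf A)$. ∎

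### B. More Than Two Rows

For $2\le k\le d$, let $\mathcal L_d^{(k)}$ be the set of bistochastic matrices of order $d$ in which any $k$ rows are the squared moduli of $k$ orthonormal vectors, and likewise any $k$ columns. These sets interpolate between the bracelet and the unistochastic matrices:

$$\mathcal L_d=\mathcal L_d^{(2)}\supseteq\mathcal L_d^{(3)}\supseteq\dots\supseteq\mathcal L_d^{(d)}=\mathcal U_d.$$

**Theorem 3** *Let $2\le k\le d$. The set $\mathcal L_d^{(k)}$ is closed under multiplication if and only if $k=2$ or $d=3$.*

The proof is in Appendix C. It was already known that a product of unistochastic matrices need not be unistochastic; see [7], [8]. The three-row obstruction used in our proof appears in the work of Korzekwa *et al.* [11].

## VI. PRODUCTS OF UNISTOCHASTIC MATRICES

Let $\mathcal S_d$ be the closure of the set of finite products of matrices in $\mathcal U_d$. These are the transition matrices that a $d$-level quantum system can approximate by alternating unitary evolution with measurement in a fixed basis, without feedback. Since $\mathcal L_d$ is a closed set, Corollary 1 gives

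$$\mathcal U_d\subseteq\mathcal S_d\subseteq\mathcal L_d. \tag{13}$$

Thus the polygon inequalities, which were derived for a single unitary step, constrain any number of steps.

### A. Continuous-Time Markov Chains

A Markov generator is a square matrix with nonnegative off-diagonal entries and zero row sums.

**Corollary 4** *Let $\mathbf Q$ be a Markov generator of order $d$. If $\mathbf Q$ is symmetric, then $e^{t\mathbf Q}\in\mathcal S_d$ for all $t\ge0$. Otherwise, $e^{t\mathbf Q}\notin\mathcal S_d$ for all sufficiently small $t>0$.*

*Proof:* A symmetric generator can be written as $\sum_{k<l}Q_{kl}(\boldsymbol\Pi_{kl}-\mathbf I)$, where $\boldsymbol\Pi_{kl}$ transposes $k$ and $l$. For $s\ge0$, the matrix $e^{s(\boldsymbol\Pi_{kl}-\mathbf I)}$ is elementary. It is therefore the squared modulus of a plane rotation. The Lie product formula now gives $e^{t\mathbf Q}\in\mathcal S_d$.

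For an arbitrary generator, put $\mathbf P=e^{t\mathbf Q}=\mathbf I+t\mathbf Q+O(t^2)$. For $k\ne l$, as $t\downarrow0$,

$$\sqrt{P_{kk}P_{lk}}=\sqrt{tQ_{lk}}+o(\sqrt t),\qquad\sqrt{P_{kl}P_{ll}}=\sqrt{tQ_{kl}}+o(\sqrt t),$$

while $\sqrt{P_{ki}P_{li}}=O(t)$ for $i\ne k,l$. Consequently,

$$\delta(\mathbf p_k,\mathbf p_l)=\sqrt t\,\big|\sqrt{Q_{kl}}-\sqrt{Q_{lk}}\big|+o(\sqrt t).$$

If $Q_{kl}\ne Q_{lk}$, this is positive for small $t>0$, and (13) excludes $\mathbf P$ from $\mathcal S_d$. ∎

### B. Strictness of the Inclusions

The three sets in (13) coincide for $d\le3$. For $d\ge4$, the first inclusion is strict by Theorem 3. The next result shows that, in large orders, Corollary 1 also covers matrices that cannot be built from unistochastic ones.

**Theorem 4** *For every $d\ge64$, we have $\mathcal S_d\ne\mathcal L_d$.*

*Proof:* We use the following example, constructed in Appendix D.

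**Lemma 4** *For $d\ge64$, there is a matrix $\mathbf B\in\mathcal L_d\setminus\mathcal U_d$ with the following properties:*

1) *some row of $\mathbf B$ has all entries at most $1/9$;*
2) *if $\mathbf B=\mathbf{XY}$ with $\mathbf X,\mathbf Y$ bistochastic, then $\mathbf X$ or $\mathbf Y$ is a permutation matrix.*

Let $\eta(\mathbf X)$ be the distance from $\mathbf X$ to the set of permutation matrices, measured by the largest absolute difference of entries. This function is continuous and is unchanged by multiplication by a permutation matrix. Property 1) gives $\eta(\mathbf B)\ge8/9$.

Suppose that products $\mathbf P_n$ of unistochastic matrices converge to $\mathbf B$. For large $n$ we have $\eta(\mathbf P_n)>1/2$. Write

$$\mathbf P_n=\mathbf X_n\mathbf Z_n\mathbf Y_n,$$

where $\mathbf X_n\mathbf Z_n$ is the shortest initial product with $\eta>1/2$, and $\mathbf Z_n\in\mathcal U_d$ is its last factor. Empty products are read as $\mathbf I$. By compactness, we may pass to a subsequence along which all three factors converge. This gives

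$$\mathbf B=\mathbf{XZY},\qquad\mathbf Z\in\mathcal U_d,\qquad\eta(\mathbf X)\le\tfrac12\le\eta(\mathbf{XZ}),$$

with $\mathbf X$ and $\mathbf Y$ bistochastic.

Since $\mathbf{XZ}$ is not a permutation matrix, property 2) shows that $\mathbf Y$ is one. The matrix $\mathbf{ZY}$ is not a permutation matrix, since otherwise $\eta(\mathbf B)=\eta(\mathbf X)\le1/2$. Applying property 2) again shows that $\mathbf X$ is a permutation matrix. Hence $\mathbf B\in\mathcal U_d$, a contradiction. ∎

## VII. CONCLUSION AND DISCUSSION

We have proved that the bracelet matrices of every order form a monoid, as conjectured in [7]. The reason is that a stochastic matrix satisfying the row inequalities can only enlarge the annulus of inner products compatible with two probability vectors. The outer radius never decreases, by the monotonicity of the fidelity. The new fact is that the inner radius contracts, with the exact factor $(2\mu(\mathbf B)-1)_+$.

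These results do not characterize $\mathcal S_d$. We do not know whether $\mathcal S_d=\mathcal L_d$ for any $d$ with $4\le d<64$, and we have not tried to optimize the order in Theorem 4. Theorem 3 shows that simply requiring more rows to lift to orthonormal vectors does not produce further constraints on $\mathcal S_d$.

## APPENDIX

### A. Proof of Lemma 1

Put $\ell_i=\sqrt{x_iy_i}$, relabelled so that $\ell_1\ge\ell_2\ge\cdots$. The set $\mathcal A(\mathbf x,\mathbf y)$ consists of the sums $\sum_i\ell_i\zeta_i$ with $|\zeta_i|=1$. It is connected and invariant under rotations, and the triangle inequality places it in the stated annulus. It therefore suffices to attain both radii.

The outer radius is attained with all $\zeta_i=1$. If $\delta(\mathbf x,\mathbf y)>0$, the inner radius is attained with $\zeta_1=1$ and $\zeta_i=-1$ for $i\ge2$.

If $\delta(\mathbf x,\mathbf y)=0$, consider the continuous function $|\sum_{i\ge2}\ell_i\zeta_i|$. It takes the value $\sum_{i\ge2}\ell_i\ge\ell_1$. It also takes the value $\ell_2-\ell_3+\ell_4-\cdots$, which lies in $[0,\ell_1]$. It therefore takes the value $\ell_1$, and a suitable $\zeta_1$ makes the full sum vanish. ∎

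### B. Proof of Lemma 2

For each column $i$, the Cauchy–Schwarz inequality gives

$$\sqrt{(\mathbf{xM})_i(\mathbf{yM})_i}\ge\sum_kM_{ki}\sqrt{x_ky_k}.$$

Summing over $i$ proves part 1).

In part 2), the same inequality shows that every product on the right is at least $F(\mathbf p,\mathbf q)^2$. For $\epsilon>0$, choose $t_i=\sqrt{(q_i+\epsilon)/(p_i+\epsilon)}$. Both sums are then at most $\sum_i\sqrt{(p_i+\epsilon)(q_i+\epsilon)}$, which tends to $F(\mathbf p,\mathbf q)$ as $\epsilon\downarrow0$. ∎

### C. Proof of Theorem 3

The case $k=2$ is Corollary 1, and the case $d=3$ follows from $\mathcal U_3=\mathcal L_3$. It remains to treat $d\ge4$ and $k\ge3$.

Let $\mathbf J$ be the $3\times3$ matrix with all entries $1/3$. It is the squared modulus of the Fourier matrix, so $\mathbf A=\mathbf J\oplus1$ lies in $\mathcal U_4$. Let $\mathbf C\in\mathcal U_4$ be the squared modulus of the orthogonal matrix

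$$\frac1{\sqrt3}\begin{bmatrix}0&1&1&1\\-1&0&1&-1\\-1&-1&0&1\\-1&1&-1&0\end{bmatrix}.$$

Each of the first three rows of $\mathbf{AC}$ equals $(2/9,\,2/9,\,2/9,\,1/3)$.

Suppose that these rows are the squared moduli of three orthonormal vectors. The columns $\mathbf z_1,\dots,\mathbf z_4\in\mathbb C^3$ of the corresponding $3\times4$ matrix then satisfy

$$\sum_{i=1}^4\mathbf z_i\mathbf z_i^*=\mathbf I. \tag{14}$$

After multiplying the rows by phases, we may assume that $\mathbf z_4=(1,1,1)^T/\sqrt3$. This is a unit vector, so evaluating the quadratic form (14) at $\mathbf z_4$ shows that $\mathbf z_1,\mathbf z_2,\mathbf z_3$ are orthogonal to it.

Each of these three vectors thus has entries of equal modulus summing to zero. It is therefore a multiple of $\mathbf f=(1,\omega,\omega^2)^T/\sqrt3$ or of $\bar{\mathbf f}$, where $\omega$ is a primitive cube root of unity. Its squared norm is $2/3$, and $\mathbf f\perp\bar{\mathbf f}$. Evaluating (14) at $\mathbf f$ now expresses $1$ as an integer multiple of $2/3$, which is impossible.

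For $d>4$, use $\mathbf A\oplus\mathbf I$ and $\mathbf C\oplus\mathbf I$. In every case the two factors lie in $\mathcal U_d\subseteq\mathcal L_d^{(k)}$, while their product lies outside $\mathcal L_d^{(3)}\supseteq\mathcal L_d^{(k)}$. ∎

### D. Proof of Lemma 4

The example is supported on a quotient of a hypercube by a binary code. The connection between such quotients and Clifford algebras is familiar from the theory of adinkras [12]. The covering argument in the last step is of the kind used for prime Boolean matrices [13].

*1) Constructing the matrix:* Let $C\subset\mathbb F_2^9$ be spanned by

$$\mathbf c_1=\mathbf e_1+\dots+\mathbf e_6,\qquad\mathbf c_2=\mathbf e_4+\dots+\mathbf e_9.$$

All three nonzero words of $C$ have weight 6. The parity of the weight is therefore well defined on $H=\mathbb F_2^9/C$, which has 64 even and 64 odd elements. Moreover, in $H$ the nine elements $\mathbf e_i$ are distinct, and the sums $\mathbf e_i+\mathbf e_j$ with $i<j$ are distinct and nonzero.

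Index the rows of a matrix $\mathbf B_0$ by the even elements and its columns by the odd elements. Put $1/9$ in the positions $(g,g+\mathbf e_i)$ for $i=1,\dots,9$, and zero elsewhere. This matrix is bistochastic.

The supports of two distinct rows meet in either zero or two positions, and the same holds for columns. Since all nonzero entries are equal, $\mathbf B_0\in\mathcal L_{64}$. Hence

$$\mathbf B=\mathbf B_0\oplus\mathbf I_{d-64}$$

lies in $\mathcal L_d$ and has property 1).

*2) Excluding a unitary matrix:* If $\mathbf B$ were unistochastic, then $\mathbf B_0=|\mathbf V|^2$ for some unitary $\mathbf V$. On the complex vector space with basis $\{\xi_g\}_{g\in H}$, define operators $T_1,\dots,T_9$ by

$$T_i\xi_g=3V_{g,g+\mathbf e_i}\,\xi_{g+\mathbf e_i},\qquad T_i\xi_{g+\mathbf e_i}=3\overline{V_{g,g+\mathbf e_i}}\,\xi_g\qquad(g\text{ even}).$$

Then $T_i^2=I$. For $i\ne j$ and even $g$, orthogonality of rows $g$ and $g+\mathbf e_i+\mathbf e_j$ of $\mathbf V$ says that $(T_iT_j+T_jT_i)\xi_g=0$. Orthogonality of columns gives the same identity for odd $g$. Thus the $T_i$ anticommute.

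The invertible operators $S_1=T_1\cdots T_6$ and $S_2=T_4\cdots T_9$ are diagonal, because $\mathbf c_1$ and $\mathbf c_2$ vanish in $H$. They therefore commute. However, exactly 33 of the 36 pairs formed by a factor of $S_1$ and a factor of $S_2$ have different indices. Hence $S_1S_2=-S_2S_1$, a contradiction.

*3) Excluding a factorization:* Suppose that $\mathbf B=\mathbf{XY}$ with $\mathbf X,\mathbf Y$ bistochastic. For each index $s$, let

$$K_s=\{k\mid X_{ks}>0\},\qquad L_s=\{l\mid Y_{sl}>0\}.$$

The rectangles $K_s\times L_s$ are nonempty, and their union is the support of $\mathbf B$. Each rectangle either lies in the block $\mathbf B_0$ or is a single diagonal position of $\mathbf I_{d-64}$.

The 64 rows of $\mathbf X$ belonging to the first block have total sum 64. Column $s$ contributes 1 to this sum if its rectangle lies in $\mathbf B_0$, and 0 otherwise. Thus exactly 64 rectangles lie in $\mathbf B_0$.

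By the intersection property in step 1), a rectangle in $\mathbf B_0$ with at least two rows and at least two columns has size $2\times2$. Every rectangle therefore has at most nine positions, with equality only when it is the full support of a row or of a column. The support of $\mathbf B_0$ has $64\cdot9$ positions. It follows that the 64 rectangles are disjoint, and that each is the full support of a row or column.

Consider the bipartite graph whose vertices are the rows and columns of $\mathbf B_0$ and whose edges are its nonzero positions. The rows and columns just selected contain exactly one endpoint of every edge. The graph is connected because the $\mathbf e_i$ generate $H$. Hence the selection consists of all the rows or of all the columns.

In the first case every $K_s$ is a singleton, so $\mathbf X$ is a permutation matrix. In the second case every $L_s$ is a singleton, so $\mathbf Y$ is a permutation matrix. ∎
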